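\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[equation]{Example}
\newtheorem{rem}[equation]{Remarks}

\begin{document}

\title[The commutativity of the $K$-theoretic Dunkl elements]
{A Short Proof that the $K$-theoretic Dunkl Elements Commute}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lenart proved that the $K$-theoretic Dunkl elements of the Fomin-Kirillov
quadratic algebra commute, and Kirillov and Maeno shortened the proof by
means of the Yang-Baxter equation. We shorten it further, to a few lines
that start from the defining relations. A single conjugation computes the
product of two shifted Dunkl elements in closed form, and the answer is
symmetric in the two indices. Lenart's stronger statement about restricted
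commutators follows from the same calculation.
\end{abstract}

\maketitle

\section{Introduction}

A long-standing goal of Schubert calculus is a combinatorial rule for
multiplying Schubert classes on the variety $Fl_n$ of complete flags. One
line of attack, due to Fomin and Kirillov \cite{FK} in cohomology and to
Lenart \cite{Le} in $K$-theory, lifts the multiplication operators to
commuting elements of a noncommutative algebra. This note is about the
reason why the $K$-theoretic lifts commute.

The {\em quadratic algebra} $\cE_n$ of \cite{FK} is the unital associative
$\bZ$-algebra generated by symbols $[ij]$, for $1\le i\ne j\le n$, subject to
\begin{enumerate}
\item[(i)] $[ji]=-[ij]\,$,
\item[(ii)] $[ij]^2=0\,$,
\item[(iii)] $[ij][jk]+[jk][ki]+[ki][ij]=0\,$,
\item[(iv)] $[ij][kl]=[kl][ij]\,$,
\end{enumerate}
where different letters stand for different indices. Fomin and Kirillov
showed that the {\em Dunkl elements} $\theta_p:=\sum_{i\ne p}[pi]$ commute.
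In a certain representation of $\cE_n$, called the Bruhat representation,
these elements reproduce Monk's formula for $H^*(Fl_n)$.

Following a suggestion of Yong, Lenart \cite{Le} introduced elements
$\kappa_p$ of $\cE_n$ which play the same role for the $K$-theory version
of Monk's formula \cite{LeMonk}. His main theorem says that they commute.
One may therefore substitute them into Grothendieck polynomials, and this
leads to an expression for the structure constants of $K^0(Fl_n)$. His
proof expands the commutator into monomials, rewrites these, and cancels
the resulting terms in three classes.

The simplest earlier proof that we know is due to Kirillov and Maeno
\cite[Section 3.1]{KM}. They show that the elements $1+[ij]$ satisfy the
Yang-Baxter equation, and then apply this equation repeatedly to reduce
$(1-\kappa_p)(1-\kappa_q)(1-\kappa_p)^{-1}$ to $1-\kappa_q$. Products of
this shape go back to Yang \cite{Ya}; see also \cite[Chapter 10]{Ga} and
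the diagrammatic treatment in \cite[Theorem 1]{Ve}. A version for all root
systems, based on the alcove paths of Lenart and Postnikov \cite{LP}, was
given by Lenart and Maeno \cite{LM}.

In Section 2, we prove the theorem directly from (i)-(iv). The argument
belongs to the Yang-Baxter circle of ideas, but it shortens both parts of
the proof in \cite{KM}. Relation (iii) is put into a form in which the
Yang-Baxter equation holds term by term, and the repeated reduction is
replaced by one conjugation and a symmetry. We also obtain the stronger
statement that Lenart proved. In Section 3, we extend the calculation to
the quantum deformation of $\cE_n$, and compare it in detail with earlier
work.

\section{$K$-theoretic Dunkl elements}

Let $h_{ij}:=1+[ij]$. By (i) and (ii), we have $h_{ji}=h_{ij}^{-1}$. The
{\em $K$-theoretic Dunkl elements} are $\kappa_p:=1-\Theta_p$, where
\[\Theta_p:=h_{p-1,p}\,h_{p-2,p}\cdots h_{1p}\;h_{np}\,h_{n-1,p}\cdots
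h_{p+1,p}\,.\]
Thus the first index starts at $p-1$ and goes down, modulo $n$, until it
reaches $p+1$.

Fix $p\ne q$. Going down modulo $n$, let $U$ be the list of indices met
strictly after $p$ and before $q$, and let $V$ be the list of those met
strictly after $q$ and before $p$. These lists are disjoint, and either may
be empty. Cut $\Theta_p$ and $\Theta_q$ at the factor which involves both
$p$ and $q$:
\begin{equation}\label{cut}
\Theta_p=\underbrace{\prod_{i\in U}h_{ip}}_{F_p}\;\cdot\;h_{qp}\;\cdot\;
\underbrace{\prod_{i\in V}h_{ip}}_{G_p}\,,\qquad\quad
\Theta_q=\underbrace{\prod_{i\in V}h_{iq}}_{F_q}\;\cdot\;h_{pq}\;\cdot\;
\underbrace{\prod_{i\in U}h_{iq}}_{G_q}\,.
\end{equation}
Every product over a list is taken in the order of that list.

\begin{exa}
For $n=4$, $p=1$, $q=3$, we have $U=(4)$, $V=(2)$, and
\[\Theta_1=h_{41}\cdot h_{31}\cdot h_{21}\,,\qquad
\Theta_3=h_{23}\cdot h_{13}\cdot h_{43}\,.\]
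The theorem below gives
$\Theta_1\Theta_3=(h_{41}h_{23})(h_{21}h_{43})=\Theta_3\Theta_1$.
\end{exa}

\begin{thm}\label{main}
For all $p\ne q$, we have
\[\Theta_p\Theta_q=F_pF_q\,G_pG_q=\Theta_q\Theta_p\]
in $\cE_n$. In particular, $\kappa_1,\ldots,\kappa_n$ commute pairwise.
\end{thm}

The last assertion is \cite[Theorem 2.2]{Le}. Lenart derived it from a finer
one, in which the commutator is split into pieces and fewer relations are
allowed. Given $X\subseteq\{1,\ldots,n\}\setminus\{p,q\}$, let $\cE_X$ be
the algebra generated by $[pq]=-[qp]$ and by $[ip]$, $[iq]$ for $i\in X$.
Its relations say that the generators have square $0$, and that
\begin{gather*}
[ip][iq]=[pq][ip]+[iq][qp]\,,\qquad [iq][ip]=[qp][iq]+[ip][pq]\,,\\
[ip][jq]=[jq][ip]\,,
\end{gather*}
for $i\ne j$ in $X$. This algebra is graded, and it maps to $\cE_n$. Let
$\pi(p,A)$ be the product of the $[ip]$ over $i\in A$, in the order in which
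they occur in $\Theta_p$, and define $\pi(q,B)$ similarly. For
$Y\subseteq X$ and $d\ge 0$, the {\em restricted commutator} is
\[\varSigma(Y,d):=\sum_{(A,B)}
\bigl(\pi(p,A)\,\pi(q,B)-\pi(q,B)\,\pi(p,A)\bigr)\,,\]
where $A\subseteq Y\cup\{q\}$, $B\subseteq Y\cup\{p\}$,
$Y\subseteq A\cup B$, and $|A|+|B|=d$. Pairs with $A$ or $B$ empty
contribute $0$.

\begin{thm}\label{fine}{\rm \cite[Lemma 2.4]{Le}.}
For all $X$ and $d$, we have $\varSigma(X,d)=0$ in $\cE_X$.
\end{thm}

\begin{proof}[Proof of Theorem {\rm \ref{main}}]
\underline{Step 1: One index.} Let $i\ne p,q$. By (i), relation (iii) for
the triple $(p,i,q)$ reads $[ip][iq]=[pq][ip]+[iq][qp]$. Add
$1+[ip]+[iq]$ to both sides, and do the same with $p$ and $q$ exchanged:
\begin{equation}\label{three}
\begin{aligned}
h_{ip}h_{iq}&=1+h_{pq}\,[ip]+[iq]\,h_{qp}\,,\\
h_{iq}h_{ip}&=1+[ip]\,h_{pq}+h_{qp}\,[iq]\,.
\end{aligned}
\end{equation}
The conjugation $y\mapsto h_{qp}\,y\,h_{pq}$ takes the first right-hand side
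to the second, term by term. Hence it takes $h_{ip}h_{iq}$ to
$h_{iq}h_{ip}$.

\underline{Step 2: The product.} By (iv), $h_{ip}$ commutes with $h_{jq}$
whenever $i\ne j$ lie outside $\{p,q\}$. Therefore
\[G_pF_q=\prod_{i\in V}(h_{ip}h_{iq})\,,\qquad
F_qG_p=\prod_{i\in V}(h_{iq}h_{ip})\,,\]
and the same conjugation takes $G_pF_q$ to $F_qG_p$. So (\ref{cut}) gives
\[\Theta_p\Theta_q=F_p\,(h_{qp}\,G_pF_q\,h_{pq})\,G_q=F_pF_q\,G_pG_q\,.\]
Exchanging $p$ and $q$, we get $\Theta_q\Theta_p=F_qF_p\,G_qG_p$. This is
the same element: $U$ and $V$ are disjoint, so $F_p$ commutes with $F_q$,
and $G_p$ commutes with $G_q$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm \ref{fine}}]
For $Y\subseteq X$, define $\Theta_p^Y$ and $\Theta_q^Y$ in $\cE_X$ by
(\ref{cut}), keeping in $U$ and $V$ only the indices that lie in $Y$. The
proof above uses only relations of $\cE_X$, and only the disjointness of
the two lists, so $\Theta_p^Y\Theta_q^Y-\Theta_q^Y\Theta_p^Y=0$. Now
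\[\Theta_p^Y=\sum_{A\subseteq Y\cup\{q\}}\pi(p,A)\,,\qquad
\Theta_q^Y=\sum_{B\subseteq Y\cup\{p\}}\pi(q,B)\,.\]
Take the component of degree $d$ of the commutator, and sort its terms by
$Z=(A\cup B)\setminus\{p,q\}$. We obtain
$\sum_{Z\subseteq Y}\varSigma(Z,d)=0$ for every $Y\subseteq X$. Induction on
$|Y|$ gives $\varSigma(Y,d)=0$ for every such $Y$, including $Y=X$.
\end{proof}

\section{The quantum deformation and the Yang-Baxter equation}

Relation (ii) entered the proof only through $h_{qp}h_{pq}=1$. In the
quantum deformation of the quadratic algebra \cite{FK}, the squares $[ij]^2$
are central parameters instead. Commutativity in that setting was noted in
\cite[Remark 3.18]{KM}; the product formula survives as well.

\begin{cor}
Replace {\rm (ii)} by the condition that every $[ij]^2$ is central, and
define $\Theta_p$ by the same product. Then, for $p\ne q$,
\[\Theta_p\Theta_q=(1-[pq]^2)\,F_pF_q\,G_pG_q=\Theta_q\Theta_p\,.\]
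\end{cor}

\begin{proof}
The element $c:=1-[pq]^2=h_{pq}h_{qp}=h_{qp}h_{pq}$ is central and
symmetric in $p,q$. The identities (\ref{three}) do not depend on (ii), and
they give
\begin{equation}\label{ybe}
h_{ip}h_{iq}\,h_{pq}=h_{pq}+h_{pq}[ip]h_{pq}+c\,[iq]=h_{pq}\,h_{iq}h_{ip}\,.
\end{equation}
Hence $G_pF_q\,h_{pq}=h_{pq}\,F_qG_p$, and so
$\Theta_p\Theta_q=c\,F_pF_q\,G_pG_q$. The right-hand side is symmetric in
$p$ and $q$, as before.
\end{proof}

\begin{rem}\
\begin{enumerate}
\item The conclusion of Step 1 is the Yang-Baxter equation (\ref{ybe}). No
proof of Theorem \ref{main} can do without this identity. Indeed, for $n=3$
we have $\Theta_1\Theta_2=h_{31}h_{32}$ and
$\Theta_2\Theta_1=h_{12}\,h_{32}h_{31}\,h_{21}$, and the equality of these
two elements is exactly (\ref{ybe}) for $(i,p,q)=(3,1,2)$; compare
\cite[Theorem 1]{Ve}. Only its derivation and its use can be simplified.

\item Kirillov and Maeno reach the Yang-Baxter equation through an auxiliary
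algebra with five families of relations, one of them cubic
\cite[Definition 3.1]{KM}. One lemma says that the elements $1+t[ij]$
satisfy these relations, and another that the relations imply the equation
\cite[Lemmas 3.10 and 3.2]{KM}. They then remove the factors of $\Theta_p$
and $\Theta_p^{-1}$ from $\Theta_p\Theta_q\Theta_p^{-1}$ one pair at a time,
transporting a factor through the word at each stage
\cite[Corollary 3.3]{KM}. Step 1 replaces the auxiliary algebra and both
lemmas, and expands no product of three factors $h_{ij}$. Step 2 replaces
the iteration. It never forms $\Theta_p^{-1}$, and it manipulates only the
list $V$, since the list $U$ is handled by symmetry.

\item The ingredients have precedents, and what we claim is the economy of
their combination. An equivalent form of (\ref{three}) occurs in
\cite[Definition 3.1 (3) and Example 3.15]{KM}. The passage from a
three-term quadratic relation to the Yang-Baxter equation is known for the
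associative Yang-Baxter equation; see \cite[Section 2]{SZ}, and the work of
Polishchuk and of Levin, Olshanetsky, and Zotov cited there. Moving one
$R$-matrix past two interleaved rows of factors, as in Step 2, is the
classical device for proving that transfer matrices commute; see
\cite{Ga,Ve}. Finally, closed formulas for $\Theta_1\cdots\Theta_k$ appear
in \cite[Example 3.14]{KM}, and the product $F_pF_qG_pG_q$ is of the same
kind as the path operators of \cite{LP,LM}.
\end{enumerate}
\end{rem}

Theorem \ref{main} is what makes the evaluation of Grothendieck polynomials
at $\kappa_1,\ldots,\kappa_{n-1}$ in \cite[Section 3]{Le} well defined. For
the identification of the commutative algebra generated by these elements
with $K^0(Fl_n)$, which was conjectured by Lenart and Yong, we refer to
\cite[Theorem A]{KM}.

\end{document}
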